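\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\conn}{\mathrm{conn}}

\title{Random-Order Online Facility Location:\\
Ratio $13/4$ for Arbitrary Costs and\\ the Optimal Ratio $3$ for Equal-Cost Prescribed Sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online metric facility location with prescribed candidate sites, random arrival order and known horizon. For arbitrary opening costs, Peng and Tang gave a $4.2674$-competitive algorithm and a lower bound of $3$. We give a randomized $3.25$-competitive algorithm and a deterministic $4$-competitive algorithm. When all candidate sites have the same cost, we give a randomized $3$-competitive algorithm. This improves the previous bound of $3.2805$ and is optimal.
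\end{abstract}

\section{Introduction}

\paragraph{The model.}
The algorithm is given a metric $d$, a finite nonempty set $\F$ of candidate facilities with opening costs $f_y>0$, and the number $n$ of requests. An adversary fixes a multiset $U$ of $n$ points, which arrive in uniformly random order. Copies of a point are treated as distinct requests. When a request arrives, the algorithm may irrevocably open facilities. It then pays the distance from the request to the nearest open facility. Its total opening and connection cost is $\ALG$, and
\[
 \OPT=\min_{\varnothing\ne O\subseteq\F}\Big\{\sum_{y\in O}f_y+\sum_{u\in U}d(u,O)\Big\}.
\]
The algorithm is $\kappa$-competitive if $\E[\ALG]\le\kappa\,\OPT$ on every instance. The expectation is over the order and the algorithm's random choices. This is exactly the model of Peng and Tang~\cite{PT}.

\paragraph{Previous results.}
For arbitrary costs, Meyerson~\cite{Mey} obtained ratio $33$. For equal costs on prescribed sites, Li, Miao, Wu and Xu~\cite{LMWX} obtained ratio $8$. Neither algorithm uses $n$. To our knowledge, the best previous bounds are those of Peng and Tang~\cite{PT}: $4.2674$ for arbitrary costs and $3.2805$ for equal costs. Both are achieved by deterministic algorithms, and no better bounds were known with randomization.

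Peng and Tang also proved a lower bound~\cite[Theorem 5.1]{PT}. For every $n\ge2$, every randomized algorithm has ratio at least $3n/(n+3)$ on some equal-cost instance with $n$ requests, even if it knows $n$.

In the special case where every point of the metric can be opened at the same cost, Kaplan, Naori and Raz~\cite{KNR} proved an upper bound of $3$ and a lower bound of $2$. Huang and Jiang~\cite{HJ} improved that upper bound to $2.42$. Grandoni, Leonardi and Russo~\cite{GLR} recently determined the ratio of a batched variant up to constant factors.

\paragraph{New results.}

\begin{theorem}\label{thm:main}
For arbitrary opening costs there is a randomized $13/4$-competitive algorithm.
\end{theorem}

\begin{theorem}\label{thm:unit}
If all candidates have the same opening cost, there is a randomized $3$-competitive algorithm. By the lower bound of~\cite{PT}, the optimal competitive ratio in this model is exactly $3$.
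\end{theorem}

\begin{theorem}\label{thm:det}
For arbitrary opening costs there is a deterministic $4$-competitive algorithm.
\end{theorem}

\begin{center}
\begin{tabular}{lccc}
\toprule
Setting & Previous~\cite{PT} & This paper & Lower bound~\cite{PT}\\
\midrule
Arbitrary costs & $4.2674$ & $3.25$ & $3$\\
Arbitrary costs, deterministic & $4.2674$ & $4$ & $3$\\
Equal costs, prescribed sites & $3.2805$ & $3$ & $3$\\
\bottomrule
\end{tabular}
\end{center}

The bounds hold for every $n$, with no additive term. Each algorithm uses $O(|\F|)$ distance evaluations and arithmetic operations per request. For arbitrary costs, the gap between $3$ and $3.25$ remains open.

\paragraph{Ideas and credit.}
As in~\cite{Mey}, we analyze one optimal cluster at a time. We use time-dependent cutoffs, due to Huang and Jiang~\cite{HJ}, and the penalized distance $d(x,y)+\lambda f_y$ of Peng and Tang~\cite{PT}. The cutoff analyses in those papers route a whole cluster through its first \emph{arrival}. Theorem~\ref{thm:det} is a sharpening of that argument.

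Theorems~\ref{thm:main} and~\ref{thm:unit} need different algorithms and a different analysis. We raise the cutoff to about three times the penalized distance, so the first arrival no longer certifies a facility close enough to its cluster. Instead we use the first request of the cluster that \emph{opens} a facility. It is uniformly distributed among the requests that would still open a facility at that time, and all other requests are already cheap to serve. Later openings in the cluster are paid for mostly by the connection cost that they save.

For arbitrary costs we also separate the decision to open from the choice of facility. The choice uses a random weight, in the spirit of randomized ski rental. For equal costs we replace the global clock by the age of each facility, as in the Johnson--Mehl growth model.

\paragraph{Notation.}
We write $x^+=\max\{x,0\}$ and $d(x,\varnothing)=\infty$. Ties are broken by a fixed order on $\F$. Throughout, fix a facility $c$ of an optimal solution and the nonempty set $C$ of requests assigned to it. Put
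\[
 f=f_c,\qquad r_u=d(u,c),\qquad R=\sum_{u\in C}r_u .
\]
Let $\conn(u)$ be the algorithm's connection cost for $u$. Let $\ALG(C)$ be the opening and connection cost paid in the rounds of the requests of $C$. If an algorithm selects a facility that is already open, we charge for it again. To prove ratio $\kappa$, it suffices to show $\E[\ALG(C)]\le\kappa(f+R)$ and sum over the clusters.

\section{A deterministic ratio of 4}

Let $s_0=0$ and $s_j=s_{j-1}+1/(n-j+1)$ for $1\le j\le n$. Define
\[
 G_x(s)=\min_{y\in\F}\{d(x,y)+3sf_y\},
\]
and let $y_{x,j}$ attain $G_x(s_j)$. Let $O_j$ be the open set after round $j$, with $O_0=\varnothing$.

\medskip\noindent\textbf{Algorithm 1.}
If the request $x$ of round $j$ satisfies $d(x,O_{j-1})>G_x(s_j)$, open $y_{x,j}$.
\medskip

This is essentially the rule of~\cite{PT} with a different clock.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Call $u$ active in round $j$ if it has not arrived before round $j$ and $d(u,O_{j-1})>G_u(s_j)$. By monotonicity, the active rounds of $u$ are $1,\dots,J_u$ for some $J_u\ge1$.

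Given the first $j-1$ rounds, each remaining request arrives in round $j$ with probability $s_j-s_{j-1}$. Using $y_{u,j}$ as a candidate in $G_u(s_{j-1})$ gives
$3(s_j-s_{j-1})f_{y_{u,j}}\le G_u(s_j)-G_u(s_{j-1})$.
Hence the expected opening cost of $u$ is
\[
 \E\sum_{j\le J_u}(s_j-s_{j-1})f_{y_{u,j}}\le\tfrac13\,\E\,G_u(s_{J_u}).
\]

Let $p$ be the first request of $C$, and let $T$ be its round. Whether or not $p$ opens a facility, $d(p,O_T)\le G_p(s_T)\le r_p+3s_Tf$. Thus every $u\in C$ satisfies
\[
 \conn(u)\le d(u,O_T)\le B_u:=r_u+2r_p+3s_Tf .
\]
We also have $G_u(s_{J_u})\le B_u$. Indeed, if $J_u\le T$ then $G_u(s_{J_u})\le r_u+3s_Tf$, and if $J_u>T$ then $G_u(s_{J_u})<d(u,O_{J_u-1})\le d(u,O_T)$. Therefore $\E[\ALG(C)]\le\frac43\sum_{u\in C}\E B_u$.

Since $p$ is uniform in $C$, we have $|C|\,\E r_p=R$. Moreover,
\[
 |C|\,\E s_T=\sum_{j=1}^n\Prb(T\ge j)\frac{|C|}{n-j+1}=\sum_{j=1}^n\Prb(T=j)=1 .
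\]
So $\sum_{u\in C}\E B_u=3R+3f$, and $\E[\ALG(C)]\le4(f+R)$.
\end{proof}

\section{The first opening of a cluster}\label{sec:frame}

This section contains the analysis shared by the two randomized algorithms.

\paragraph{Clocks.}
The algorithm draws the order statistics of $n$ independent exponential variables of mean $1$. It uses the $j$th smallest as the arrival time of the $j$th request. This is the only use of $n$. Because the order is uniformly random, the arrival times $t_u$, $u\in U$, are independent exponentials of mean $1$. We ignore events of probability zero, such as ties between times.

Each request also receives an independent label $\theta_u$, uniform on $[1/4,5/4]$. We write $\E_\theta$ for the average over this interval.

Call a random function $X(t,\theta)\ge0$ \emph{predictable} if it is a measurable function of $t$, $\theta$ and the triples $(v,t_v,\theta_v)$ with $t_v<t$.

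\begin{lemma}\label{lem:arrival}
For every request $u$ and every predictable $X$,
\[
 \E\,X(t_u,\theta_u)=\E\int_0^{t_u}\E_\theta X(t,\theta)\,dt .
\]
\end{lemma}

\begin{proof}
Let $X'$ be the same function evaluated with the triple of $u$ omitted. Then $X'$ is independent of $(t_u,\theta_u)$, and $X'(t,\theta)=X(t,\theta)$ for $t\le t_u$. Both the density of $t_u$ at $t$ and $\Prb(t_u\ge t)$ equal $e^{-t}$. So both sides equal $\int_0^\infty e^{-t}\,\E\,\E_\theta X'(t,\theta)\,dt$.
\end{proof}

\paragraph{The form of the algorithms.}
Let $O(t)$ be the set of facilities opened strictly before time $t$. Each algorithm specifies when a point is \emph{covered} at time $t$. This condition is predictable, a covered point stays covered, and no point is covered while $O(t)=\varnothing$.

A request $u$ that is covered at time $t_u$ opens nothing. Otherwise $u$ \emph{fires}: it opens a facility $y_u(t_u,\theta_u)$, where $y_u(\cdot,\cdot)$ is a deterministic function. Put
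\[
 \alpha_u(t)=\E_\theta\, d\bigl(u,y_u(t,\theta)\bigr).
\]

Call $u$ \emph{active} at time $t$ if $t\le t_u$ and $u$ is not covered at time $t$. The active times of $u$ form an interval from $0$ to some $\tau_u\le t_u$. Let $V(t)$ be the set of requests of $C$ that are active at time $t$.

Let $\sigma$ be the first time a request of $C$ fires, let $p$ be that request, and put $V=V(\sigma)$. If no request of $C$ fires, put $\sigma=\infty$ and $V=\varnothing$. Every request of $C$ that fires belongs to $V$. We have $\tau_u\ge\sigma$ for $u\in V$, and $\tau_u\le\sigma$ for $u\in C\setminus V$. Lemma~\ref{lem:arrival} with $X=\1[t\le\sigma,\ u\in V(t)]$ gives
\begin{equation}\label{eq:budget}
 \E\sum_{u\in C}\min\{\tau_u,\sigma\}=\sum_{u\in C}\Prb(\sigma<\infty,\ p=u)\le1 .
\end{equation}

For $t>\sigma$ define
\[
 D(t)=d(c,O(t)),\qquad \nu(t)=|\{u\in V:t_u\ge t\}|,\qquad I(t)=\int_\sigma^t\nu(s)\,ds .
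\]
Exchanging the order of integration shows that, for every $b\ge\sigma$,
\begin{equation}\label{eq:fubini}
 (b-\sigma)-2\int_\sigma^b\nu(t)(b-t)\,dt=\int_\sigma^b\bigl(1-2I(t)\bigr)\,dt .
\end{equation}

The next lemma bounds the connection cost of $V$. The subtracted integral is the saving produced by openings after time $\sigma$.

\begin{lemma}\label{lem:conn}
We have
\[
 \E\sum_{u\in V}\conn(u)\le
 \E\sum_{u\in V}\Big[2r_u+\alpha_u(\sigma)-\int_\sigma^{\tau_u}\nu(t)\bigl(D(t)-r_u-\alpha_u(t)\bigr)^+dt\Big].
\]
\end{lemma}

\begin{proof}
Let $D_0=r_p+d(p,y_p(\sigma,\theta_p))$, with $D_0=0$ if $\sigma=\infty$. After $p$ fires, the distance from $c$ to the open set is at most $D_0$. If $v\in V\setminus\{p\}$ fires, this distance drops by at least
\[
 \gamma_v=\bigl(D(t_v)-r_v-d(v,y_v(t_v,\theta_v))\bigr)^+ .
\]
Put $\gamma_v=0$ if $v$ does not fire. Each $u\in V$ pays at most $r_u$ plus the distance from $c$ to the open set after the decision for $u$. The drop $\gamma_v$ therefore benefits $\nu(t_v)$ requests of $V$, including $v$ itself. Hence
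\begin{equation}\label{eq:path}
 \sum_{u\in V}\conn(u)\le\sum_{u\in V}r_u+|V|D_0-\sum_{v\in V\setminus\{p\}}\nu(t_v)\gamma_v .
\end{equation}

For each $v\in C$, apply Lemma~\ref{lem:arrival} to the two predictable functions
\[
 \1[t\le\sigma,\,v\in V(t)]\;|V(t)|\,\bigl(r_v+d(v,y_v(t,\theta))\bigr)
 \quad\text{and}\quad
 \1[t\le\sigma,\,v\in V(t)]\sum_{u\in V(t)}\bigl(r_u+\alpha_u(t)\bigr).
\]
At $t=t_v$, the indicator is $1$ exactly when $v=p$. Summing over $v$ gives
\[
 \E\bigl[|V|D_0\bigr]
 =\E\int_0^\sigma|V(t)|\sum_{u\in V(t)}\bigl(r_u+\alpha_u(t)\bigr)\,dt
 =\E\sum_{u\in V}\bigl(r_u+\alpha_u(\sigma)\bigr).
\]

Finally, apply Lemma~\ref{lem:arrival} to
$\1[t>\sigma,\,v\in V(t)]\,\nu(t)\,\bigl(D(t)-r_v-d(v,y_v(t,\theta))\bigr)^+$.
Jensen's inequality in $\theta$ yields
\[
 \E\sum_{v\in V\setminus\{p\}}\nu(t_v)\gamma_v\ge
 \E\sum_{v\in V}\int_\sigma^{\tau_v}\nu(t)\bigl(D(t)-r_v-\alpha_v(t)\bigr)^+dt .
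\]
Substituting the last two displays into \eqref{eq:path} proves the lemma.
\end{proof}

\section{Arbitrary opening costs: ratio 13/4}

For a point $x$, $\theta>0$ and $t\ge0$, let
\[
 M_x(\theta,t)=\min_{y\in\F}\{\theta\,d(x,y)+t f_y\},
\]
and let $y^*_x(\theta,t)$ be the minimizer. Define
\[
 N_x(t)=M_x(\tfrac14,t),\qquad
 A_x(t)=M_x(\tfrac54,t)-N_x(t),\qquad
 h_x(t)=M_x(\tfrac{13}4,3t)-N_x(t).
\]

\medskip\noindent\textbf{Algorithm 2.}
Suppose $x$ arrives at time $t$ with label $\theta$. If $d(x,O(t))>h_x(t)$, open $y^*_x(\theta,3t)$.
\medskip

In the language of Section~\ref{sec:frame}, $x$ is covered at time $t$ if $d(x,O(t))\le h_x(t)$, and $y_x(t,\theta)=y^*_x(\theta,3t)$. Lemma~\ref{lem:M}(b) below shows that a covered point stays covered.

\subsection{Two deterministic lemmas}

In this subsection we fix $u\in C$ and drop the subscript $u$. In particular, $r=r_u$. The function $M$ is continuous, concave, positively homogeneous, and nondecreasing in each argument. Since $c\in\F$,
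\begin{equation}\label{eq:c}
 M(\theta,t)\le\theta r+tf .
\end{equation}

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item[(a)] For $0<\theta_1\le\theta_2$, the difference $M(\theta_2,t)-M(\theta_1,t)$ is nondecreasing in $t$.
\item[(b)] The functions $N$, $A$ and $h$ are continuous and nondecreasing.
\item[(c)] $\alpha(t)=A(3t)$.
\item[(d)] $\int_0^\tau\E_\theta f_{y^*(\theta,3t)}\,dt\le N(\tau)$ for every $\tau\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $M(\cdot,t)$ is piecewise linear, with slope $d(u,y^*(\theta,t))$ away from its breakpoints. So
\[
 M(\theta_2,t)-M(\theta_1,t)=\int_{\theta_1}^{\theta_2}d(u,y^*(\theta,t))\,d\theta .
\]
This gives (c), because $[1/4,5/4]$ has length $1$.

Let $t<t'$, $y=y^*(\theta,t)$ and $y'=y^*(\theta,t')$. Adding the two optimality inequalities gives $f_{y'}\le f_y$. Optimality of $y$ then gives $d(u,y)\le d(u,y')$. So the integrand above is nondecreasing in $t$, which proves (a). Part (b) follows from (a) and the identity
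\begin{equation}\label{eq:h}
 h(t)=2N(t)+3\bigl[M(\tfrac{13}{12},t)-M(\tfrac14,t)\bigr].
\end{equation}

For (d), the function $M(\theta,\cdot)$ is piecewise linear with slope $f_{y^*(\theta,\cdot)}$. The integral in (d) is therefore $\frac13\E_\theta[M(\theta,3\tau)-M(\theta,0)]$. By concavity and $\E_\theta\theta=\frac34$, this is at most $\frac13M(\frac34,3\tau)=N(\tau)$.
\end{proof}

The next lemma is the key step. In its application, $\frac{13}4r+Y$ is the charge of a request of $V$ before savings are subtracted. The lemma shows that if $Y$ exceeds $3\sigma f$, then the savings are correspondingly large.

\begin{lemma}\label{lem:key}
Let $0<\sigma\le\tau$ be real numbers, and put
\[
 Y=N(\tau)+A(3\sigma)-\tfrac54r,\qquad b=Y/f-2\sigma .
\]
If $b>\sigma$, then $b<\tau$ and
\[
 h(\tau)-2r-A(3t)\ge2f\,(b-t)\qquad\text{for all }t\in[\sigma,b].
\]
\end{lemma}

\begin{proof}
The functions $N$ and $A$ are nondecreasing, and their sum is $M(\frac54,\cdot)$. By \eqref{eq:c},
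\begin{equation}\label{eq:one}
 N(\tau)+A(s)\le\tfrac54r+f\max\{s,\tau\}\qquad(s\ge0).
\end{equation}
In particular, $Y\le f\max\{3\sigma,\tau\}$. The hypothesis $b>\sigma$ says that $Y>3\sigma f$. Hence $\tau>3\sigma$ and $Y\le\tau f$, which gives $b<\tau$.

We next show that
\begin{equation}\label{eq:two}
 h(\tau)\ge2N(\tau)+3A(s)-\tfrac12(r+sf)\qquad(0\le s\le\tau).
\end{equation}
By \eqref{eq:h} and Lemma~\ref{lem:M}(a),
\[
 h(\tau)-2N(\tau)\ge3\bigl[M(\tfrac{13}{12},s)-M(\tfrac14,s)\bigr]
 =3A(s)-3\bigl[M(\tfrac54,s)-M(\tfrac{13}{12},s)\bigr].
\]
Let $y=y^*(\frac{13}{12},s)$. Using $y$ as a candidate in $M(\frac54,s)$ shows that the last bracket is at most $\frac16d(u,y)$. Also $\frac{13}{12}d(u,y)\le M(\frac{13}{12},s)\le\frac{13}{12}r+sf$, so $d(u,y)\le r+sf$. This proves \eqref{eq:two}.

Now let $t\in[\sigma,b]$. If $3t\le\tau$, use \eqref{eq:two} with $s=3t$, and then $A(3t)\ge A(3\sigma)$:
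\[
 h(\tau)-2r-A(3t)\ge2N(\tau)+2A(3t)-\tfrac52r-\tfrac32tf
 \ge2Y-\tfrac32tf\ge2f(b-t).
\]
If $3t>\tau$, then \eqref{eq:two} with $s=3\sigma$ and \eqref{eq:one} with $s=3t$ give
\[
 h(\tau)+N(\tau)\ge3Y+\tfrac{13}4r-\tfrac32\sigma f,
 \qquad
 N(\tau)+A(3t)\le\tfrac54r+3tf .
\]
Subtracting, we obtain
\[
 h(\tau)-2r-A(3t)\ge3Y-\tfrac32\sigma f-3tf\ge3f(b-t)\ge2f(b-t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Opening costs.}
By Lemma~\ref{lem:arrival} and Lemma~\ref{lem:M}(d), the expected opening cost of $u\in C$ is
\[
 \E\int_0^{\tau_u}\E_\theta f_{y_u^*(\theta,3t)}\,dt\le\E\,N_u(\tau_u).
\]

\emph{Requests outside $V$.}
A request $u\in C\setminus V$ does not fire. We claim that $\conn(u)\le h_u(\tau_u)$. If $\tau_u=t_u$, this is the condition for not firing. Otherwise $\conn(u)\le d(u,O(t))\le h_u(t)$ for all $t\in(\tau_u,t_u]$, and we let $t$ decrease to $\tau_u$. By \eqref{eq:c},
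\begin{equation}\label{eq:out}
 N_u(\tau_u)+\conn(u)\le M_u(\tfrac{13}4,3\tau_u)\le\tfrac{13}4r_u+3f\tau_u .
\end{equation}

\emph{Requests in $V$.}
Let $u\in V$ and $\sigma<t<\tau_u$. For every $t'\in[t,\tau_u)$, the request $u$ is active at time $t'$, so
\[
 r_u+D(t)\ge d(u,O(t))\ge d(u,O(t'))>h_u(t').
\]
Letting $t'$ increase to $\tau_u$ gives $D(t)\ge h_u(\tau_u)-r_u$. By Lemma~\ref{lem:conn} and Lemma~\ref{lem:M}(c),
\[
 \E\sum_{u\in V}\bigl[N_u(\tau_u)+\conn(u)\bigr]\le\E\sum_{u\in V}Z_u,
\]
where
\[
 Z_u=2r_u+A_u(3\sigma)+N_u(\tau_u)-\int_\sigma^{\tau_u}\nu(t)\bigl(h_u(\tau_u)-2r_u-A_u(3t)\bigr)^+dt .
\]

We bound $Z_u$ in every outcome. Let $b$ be as in Lemma~\ref{lem:key}, with $\tau=\tau_u$. The first three terms of $Z_u$ sum to $\frac{13}4r_u+3f\sigma+f(b-\sigma)$. If $b\le\sigma$, then $Z_u\le\frac{13}4r_u+3f\sigma$. If $b>\sigma$, then Lemma~\ref{lem:key} and \eqref{eq:fubini} give
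\[
 Z_u\le\tfrac{13}4r_u+3f\sigma+f\int_\sigma^b\bigl(1-2I(t)\bigr)\,dt,
\]
with $b<\tau_u\le t_u$. In both cases,
\begin{equation}\label{eq:in}
 Z_u\le\tfrac{13}4r_u+3f\sigma+f\int_\sigma^{t_u}\bigl(1-2I(t)\bigr)^+dt .
\end{equation}
Since $I'=\nu$ almost everywhere, the integrals in \eqref{eq:in} satisfy
\begin{equation}\label{eq:quarter}
 \sum_{u\in V}\int_\sigma^{t_u}\bigl(1-2I(t)\bigr)^+dt
 =\int_\sigma^\infty\nu(t)\bigl(1-2I(t)\bigr)^+dt
 \le\int_0^\infty(1-2x)^+dx=\frac14 .
\end{equation}

\emph{Total.}
Combining \eqref{eq:out}, \eqref{eq:in} and \eqref{eq:quarter}, and then applying \eqref{eq:budget},
\[
 \E[\ALG(C)]\le\frac{13}4R+3f\,\E\sum_{u\in C}\min\{\tau_u,\sigma\}+\frac f4\le\frac{13}4(R+f).
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Equal opening costs: the optimal ratio 3}

Scale the metric so that every opening cost is $1$, and put $a_x=d(x,\F)$. The cutoff of Algorithm~2 is then $h_x(t)=3a_x+2t$. To remove the loss of $1/4$ in \eqref{eq:quarter}, we measure time separately for each facility, starting when it is opened.

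\medskip\noindent\textbf{Algorithm 3.}
A point $x$ is covered at time $t$ if some facility $z$, opened at a time $s<t$, satisfies
\[
 d(x,z)\le3a_x+2(t-s).
\]
A request that is not covered on arrival opens its nearest candidate.
\medskip

This algorithm has the form required in Section~\ref{sec:frame}, with $\alpha_u(t)=a_u$. For $u\in C$ put $\rho_u=r_u+a_u$. Since $a_u\le r_u$, we have $\rho_u\le2r_u$. If $u$ fires, it opens a facility within distance $\rho_u$ of $c$.

The proof rests on an exchange. When $v$ fires first, another request $u$ can cause a loss only if $\rho_u<\rho_v$. We offset this loss against the outcomes in which $u$ fires first and serves $v$ cheaply.

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
\emph{Step 1: the excess cost.}
By Lemma~\ref{lem:arrival}, the expected number of requests of $C$ that fire after time $\sigma$ is $\E\sum_{u\in V}(\tau_u-\sigma)$. For $u\in V$ define
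\[
 e_u=\tau_u-(r_u-a_u)\le\tau_u,
 \qquad
 \ell_u=(e_u-\sigma)-\int_\sigma^{\tau_u}\nu(t)\bigl(D(t)-\rho_u\bigr)^+dt .
\]
Lemma~\ref{lem:conn} then gives $\E[\ALG(C)]\le3R+\E Q$, where
\begin{equation}\label{eq:Q}
 Q=\1[\sigma<\infty]+\sum_{u\in V}\ell_u+\sum_{v\in C\setminus V}\bigl(\conn(v)-3r_v\bigr)^+ .
\end{equation}
We must show that $\E Q\le3$.

Let $u\in V$ and $\sigma<t<\tau_u$. Some facility opened before time $t$ lies within distance $r_u+D(t)$ of $u$. It does not cover $u$ at any time before $\tau_u$, so $r_u+D(t)\ge3a_u+2(\tau_u-t)$. Equivalently,
\[
 D(t)-\rho_u\ge2(e_u-t).
\]
If $e_u\le\sigma$, then $\ell_u\le0$. If $e_u>\sigma$, the last display and $D(t)\le\rho_p$ imply $\rho_u<\rho_p$, and \eqref{eq:fubini} gives $\ell_u\le\int_\sigma^{e_u}(1-2I(t))\,dt$. In both cases,
\begin{equation}\label{eq:ell}
 \ell_u\le\1[\rho_u<\rho_p]\int_\sigma^{\tau_u}\bigl(1-2I(t)\bigr)^+dt .
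\end{equation}

\medskip\noindent\emph{Step 2: the distribution of the first opening.}
From now on, condition on the arrival times of all requests outside $C$. The \emph{reference run} is the run on those requests alone, with the same arrival times. It opens the same facilities at the same times as the actual run before time $\sigma$.

For $v\in C$, choose a facility $z_v$ of the reference run, with opening time $\beta_v$, so as to minimize
\[
 T_v=\beta_v+\tfrac12\bigl(d(v,z_v)-3a_v\bigr)^+ .
\]
If $C=U$, put $T_v=\beta_v=\infty$. The numbers $T_v$ and $\beta_v$ are now deterministic. In the reference run, the point $v$ is uncovered before time $T_v$ and covered after it. Define
\[
 W(s)=\{v\in C:T_v>s\},\qquad m(s)=|W(s)|,\qquad B(s)=\{v\in W(s):\beta_v\ge s\}.
\]
Almost surely, $\sigma=\min\{t_v:v\in C,\ t_v<T_v\}$ and $V=W(\sigma)$, where $\min\varnothing=\infty$. Independence and memorylessness give two facts.
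\begin{itemize}
\item[(i)] We have $S(s):=\Prb(\sigma>s)=\prod_{v\in C}e^{-\min\{s,T_v\}}$. Given $\sigma>s$, the variables $t_u-s$ for $u\in W(s)$ are independent exponentials of mean $1$.
\item[(ii)] The pair $(\sigma,p)$ has density $S(s)$ at $(s,v)$ for each $v\in W(s)$. Given $(\sigma,p)=(s,v)$, the variables $t_u-s$ for $u\in W(s)\setminus\{v\}$ are independent exponentials of mean $1$.
\end{itemize}
In particular, $\int_0^\infty S(s)m(s)\,ds=\Prb(\sigma<\infty)\le1$.

For $u,v\in W(s)$ put
\[
 \pi_u(s)=\int_s^{T_u}e^{-m(s)(t-s)}\,dt\le\frac1{m(s)},
 \qquad
 \Pi_v(s)=\sum_{u\in W(s):\ \rho_u<\rho_v}\pi_u(s)\in[0,1].
\]
By (i), $\pi_u(s)$ is the probability, given $\sigma>s$, that $u$ arrives first among $W(s)$ and that $t_u<T_u$.

\medskip\noindent\emph{Step 3: requests in $V$.}
Condition on $(\sigma,p)=(s,v)$ and write $m=m(s)$. We claim that, for $u\in W(s)\setminus\{v\}$ and $x>0$,
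\begin{equation}\label{eq:laplace}
 \E\Big[\1[t_u>s+x]\,\bigl(1-2I(s+x)\bigr)^+\Big]\le e^{-mx}.
\end{equation}
We have $I(s+x)=\sum_{w\in W(s)\setminus\{v\}}\min\{t_w-s,x\}$. If $t_u>s+x$, this is at least $x$. So the left side of \eqref{eq:laplace} is zero for $x\ge1/2$. For $x<1/2$, put $q=e^{-x}\in[1/2,1]$. Using $(1-2I)^+\le e^{-2I}$ and (ii), the left side is at most
\[
 q^3\Big(\frac{1+2q^3}{3}\Big)^{m-2}\le q^{m+1}\le e^{-mx}.
\]
The first inequality here holds because $1+2q^3-3q=(q-1)(2q^2+2q-1)\le0$ on $[1/2,1]$. This proves \eqref{eq:laplace}.

We always have $\tau_u\le t_u$. If $u\notin B(s)$, then $z_u$ was opened at time $\beta_u<s$ in the actual run, so also $\tau_u\le T_u$. By \eqref{eq:laplace}, the expectation of the integral in \eqref{eq:ell} is therefore at most $\pi_u(s)$ if $u\notin B(s)$, and at most $1/m$ if $u\in B(s)$. Hence
\[
 \E\Big[\sum_{u\in V}\ell_u\ \Big|\ (\sigma,p)=(s,v)\Big]\le\Pi_v(s)+\frac{|B(s)|}{m(s)} .
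\]
Integrate against the density in (ii). The terms $|B(s)|/m(s)$ sum to $|B(s)|$ over $v\in W(s)$, so
\begin{equation}\label{eq:active}
 \E\Big[\1[\sigma<\infty]+\sum_{u\in V}\ell_u\Big]
 \le\int_0^\infty S(s)\sum_{v\in W(s)}\Big(1+\Pi_v(s)+\1[v\in B(s)]\Big)ds .
\end{equation}

\medskip\noindent\emph{Step 4: requests outside $V$.}
Let $\mathcal E_v$ be the event that $v\notin V$ and $\conn(v)>3r_v$. If $T_v=\infty$, this event has probability zero, so assume $T_v<\infty$. On $\mathcal E_v$ we have $\beta_v\le T_v<\min\{\sigma,t_v\}$ almost surely. Thus $z_v$ is open in the actual run when $v$ arrives, and
\[
 \conn(v)-3r_v\le d(v,z_v)-3a_v\le2(T_v-\beta_v).
\]

Fix $s\in(\beta_v,T_v)$. The event $\mathcal E_v$ implies $\sigma>s$. Given $\sigma>s$, with probability $\Pi_v(s)$ the first request of $W(s)$ to arrive is some $u$ with $\rho_u<\rho_v$ and $t_u<T_u$. In that case $u=p$. Since $v\in W(s)$, the request $v$ arrives later and pays at most $r_v+\rho_u\le3r_v$, so $\mathcal E_v$ does not occur. Hence $\Prb(\mathcal E_v)\le S(s)(1-\Pi_v(s))$ for every such $s$, and
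\[
 2(T_v-\beta_v)\Prb(\mathcal E_v)\le2\int_{\beta_v}^{T_v}S(s)\bigl(1-\Pi_v(s)\bigr)\,ds .
\]
The condition $\beta_v<s<T_v$ is equivalent to $v\in W(s)\setminus B(s)$. Summing over $v$ gives
\begin{equation}\label{eq:expired}
 \E\sum_{v\in C\setminus V}\bigl(\conn(v)-3r_v\bigr)^+
 \le\int_0^\infty S(s)\sum_{v\in W(s)\setminus B(s)}2\bigl(1-\Pi_v(s)\bigr)\,ds .
\end{equation}

\medskip\noindent\emph{Step 5: the total.}
Add \eqref{eq:active} and \eqref{eq:expired}. A request $v\in B(s)$ contributes $2+\Pi_v(s)\le3$ to the sum under the integral. A request $v\in W(s)\setminus B(s)$ contributes $3-\Pi_v(s)\le3$. By \eqref{eq:Q},
\[
 \E Q\le3\int_0^\infty S(s)m(s)\,ds\le3 .
\]
This holds for almost every choice of the arrival times outside $C$. Removing the conditioning gives $\E[\ALG(C)]\le3(R+1)$.
\end{proof}

\end{document}
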